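\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}

\title[Numerical rationality of log terminal orders]{A short proof that log
terminal orders are numerically rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Numerical rationality is an analogue, for orders over surfaces, of having
rational singularities. K.~Chan proved that log terminal orders have this
property, using the classification of log terminal resolution graphs and the
\'etale local classification of terminal orders. We give a short proof which
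uses neither. When the canonical divisor is relatively nef, the required
inequality comes from splitting one divisor into its positive and negative
parts. The general case follows by contracting $(-1)$-curves.
\end{abstract}

\maketitle

\section{Introduction}

Log terminal orders are the counterparts of quotient singularities in the
minimal model program for orders over surfaces \cite{CI,CHI}. By Artin's
criterion \cite{Artin}, a surface singularity is rational exactly when
$\chi(\OO_E)>0$ for every exceptional divisor $E>0$ on a resolution. K.~Chan
\cite{Chan} calls an order $A$ numerically rational if
$\chi(B\otimes\OO_E)>0$ for every resolution $B$ of $A$ and every such $E$. His
main result (\cite{Chan}, Theorem 3.1) is that log terminal orders are
numerically rational. The purpose of this paper is to give a simpler proof.

The proof in \cite{Chan}, which is the only earlier one we know, has two long
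parts. One is an adjunction formula expressing $\chi(B\otimes\OO_E)$ as a
positive multiple of $-(K_B+E)\cdot E$. It is obtained by filtering $B$ by
powers of a radical and examining the \'etale local forms of terminal orders.
The other determines the sign of this intersection number. There the problem is
moved to the minimal resolution of the order, then to that of its centre, and is
finally reduced to numerical cycles by an induction on multiplicity. The last
step relies on the rationality of the centre and on the list of log terminal
resolution graphs.

Our main observation is that, once $K_B$ is relatively nef, all divisors $E$ can
be treated at once by a one-line computation (Proposition \ref{nef}). This
replaces the analysis in Section 3 of \cite{Chan}. The adjunction formula, for
its part, only involves the first Chern class of $B$, and so can be read off from
a discriminant in codimension one.

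In Section \ref{section-numerical} we recall numerical rationality and show how
to remove a curve on which the canonical divisor is negative. The theorem is
proved in Section \ref{section-main}, and the adjunction formula in Section
\ref{section-adjunction}, which is independent of the two sections before it. No
result of \cite{Chan} is assumed. Nor do we use a vanishing theorem, or the
contraction theorem and minimal resolutions for orders.

\subsection{Definitions}

The ground field $k$ is algebraically closed of characteristic zero. A surface is
an excellent normal integral $k$-scheme of dimension $2$ whose closed points have
residue field $k$. This includes normal algebraic surfaces, and their
localisations, henselisations and completions at closed points. A resolution of a
surface $Z$ is a proper birational morphism $Y\to Z$ with $Y$ regular. We use two
classical facts about it: the intersection form on the exceptional curves is
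negative definite, and an exceptional $(-1)$-curve can be blown down to give
another resolution (\cite{Lipman}, Sections 14 and 27). The notation $E>0$ means
that $E$ is a nonzero effective divisor with integer coefficients.

An order $B$ on a surface $Y$ is a coherent torsion-free $\OO_Y$-algebra whose
generic fibre is central simple over $k(Y)$. Write $n^2$ for its rank and
$\alpha\in\operatorname{Br}k(Y)$ for its Brauer class. For a prime divisor $D$,
the ramification index $e_D$ is the dimension over $k(D)$ of the centre of
$B_D/\operatorname{rad}B_D$. We put
\[
  \Delta_B=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D,\qquad K_B=K_Y+\Delta_B .
\]
The residue $\partial_D\alpha\in H^1(k(D),\QQ/\ZZ)$ defines a connected cyclic
cover of the normalisation of $D$, whose degree is the order of
$\partial_D\alpha$. At a closed point $q$ of the normalisation it has in turn a
residue $\partial_q\partial_D\alpha\in\QQ/\ZZ(-1)$, whose order is the
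ramification index of the cover over $q$.

As in \cite{Chan}, all orders are normal (\cite{CI}, Definition 2.3). The
following standard facts are all that we need about normal orders and their
Brauer classes.

\begin{enumerate}
\item[(O1)] The sheaf $B$ is reflexive. For each $D$ there is an \'etale
extension of discrete valuation rings $\OO_{Y,D}\to R$ such that $B_D\otimes R$
is isomorphic to the ring of $n\times n$ matrices over $R$ which are block upper
triangular modulo the maximal ideal, with $e_D$ diagonal blocks of size $n/e_D$.
This is part of the definition of normality (see \cite{CHI}, Definition 2.1 and
the paragraph after it).

\item[(O2)] The order of $\partial_D\alpha$ divides $e_D$, and equals $e_D$ if
$B_D$ is maximal (\cite{CI}, Proposition 2.4; see also \cite{CHI}, Section 2.2).

\item[(O3)] If $Y$ is regular and $p\in Y$ is a closed point, then
$\sum_{D,q}\partial_q\partial_D\alpha=0$. Here $D$ runs over the prime divisors
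through $p$, and $q$ over the points above $p$ on the normalisation of $D$. This
says that the Artin--Mumford sequence is a complex (\cite{AM}, Section 3, Theorem
1; for excellent schemes see \cite{Kato}, Section 1).
\end{enumerate}

\subsection{Acknowledgements}

Several ingredients are borrowed, although we prove them here. The adjunction
formula is attributed in \cite{Chan} to Artin and de Jong \cite{AdJ}. The formula
for the first Chern class of a terminal order is also known (\cite{HR}, Lemma
1.6, where it is quoted from work of Reede). The idea of computing it in
codimension one goes back to \cite{AdJ}; see \cite{CC}, Section 4. Lemma
\ref{negativecurve} is a variant of the Castelnuovo theorem of D.~Chan and
Ingalls (\cite{CI}, Theorem 3.10), and combining the Artin--Mumford sequence with
Riemann--Hurwitz is a familiar device in that theory. The identity
\eqref{blowup} comes from the proof of \cite{Chan}, Proposition 2.3. Finally,
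passing to positive and negative parts is the usual way to prove the negativity
lemma (cf.\ \cite{KM}, Lemma 3.41).

\section{Numerical rationality}\label{section-numerical}

Fix an order $A$ of rank $n^2$ on a surface $Z$, with Brauer class $\alpha$. Let
$\sigma:Y\to Z$ be a resolution of $Z$. A \emph{blowup} of $A$ on $Y$ is a normal
order $B$ in the same central simple algebra which contains the image of
$\sigma^*A$, is maximal at the exceptional curves, and agrees with $A$ at all
other prime divisors. A \emph{resolution} of $A$ is a blowup which is a terminal
order. We will not need the terminal condition.

\begin{definition}[\cite{Chan}, Definition 2.2]
The order $A$ is numerically rational if $\chi(B\otimes\OO_E)>0$ whenever $B$ is
a resolution of $A$ and $E>0$ is an exceptional divisor on its centre.
\end{definition}

By (O2), the ramification indices of a blowup depend only on $A$ and $Y$. For $D$
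exceptional, $e_D$ is the order of $\partial_D\alpha$. For any other $D$, it is
the ramification index of $A$ at $\sigma(D)$. In both cases $e_D$ kills
$\partial_D\alpha$. For every resolution $Y$ of $Z$ we use these numbers to
define
\[
  \Delta_Y=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D,\qquad L_Y=K_Y+\Delta_Y .
\]
Thus $K_B=L_Y$ for any blowup $B$ on $Y$, and the adjunction formula (Theorem
\ref{adjunction}) reads
\begin{equation}\label{chi}
  \chi(B\otimes\OO_E)=-\frac{n^2}{2}\,(L_Y+E)\cdot E .
\end{equation}
We are therefore concerned with the following condition on $Y$:
\begin{equation}\label{star}
  (L_Y+E)\cdot E<0\quad\text{for all exceptional divisors }E>0. \tag{$*$}
\end{equation}
The next two results will reduce it to the case where $L_Y$ is $\sigma$-nef, that
is, nonnegative on every exceptional curve.

\begin{lemma}\label{negativecurve}
Let $C\subset Y$ be an exceptional curve with $L_Y\cdot C<0$. Then $C$ is a
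$(-1)$-curve and $L_Y\cdot C\geqslant-1$.
\end{lemma}

\begin{proof}
Put $e=e_C$ and $\Delta'=\Delta_Y-(1-1/e)C$, so that
\[
  L_Y\cdot C=2p_a(C)-2+\Delta'\cdot C-C^2/e .
\]
Since $\Delta'\cdot C\geqslant0$ and $C^2<0$, we have $p_a(C)=0$, so
$C\simeq\PP^1$. Let $\tilde C\to C$ be the connected cyclic cover of degree $e$
defined by $\partial_C\alpha$, and let $r_p$ be its ramification index over
$p\in C$.

We claim that the local intersection number $(\Delta'\cdot C)_p$ is at least
$1-1/r_p$. This is clear if two components of $\Delta'$ pass through $p$, since
each has coefficient at least $1/2$. Otherwise, put $d=e_D$ if one component $D$
passes through $p$, and $d=1$ if none does. In the sum (O3), the smooth curve $C$
contributes a single term, of order $r_p$, and $d$ kills all the other terms.
Hence $r_p$ divides $d$, and $(\Delta'\cdot C)_p\geqslant1-1/d\geqslant1-1/r_p$.

The claim and the Riemann--Hurwitz formula give
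\[
  0>e\,L_Y\cdot C
  \geqslant e\Bigl(-2+\sum_p\Bigl(1-\frac1{r_p}\Bigr)\Bigr)-C^2
  =2g(\tilde C)-2-C^2\geqslant-2-C^2 .
\]
Therefore $C^2=-1$ and $L_Y\cdot C\geqslant-1/e\geqslant-1$.
\end{proof}

\begin{proposition}\label{contraction}
Let $C$ be as in Lemma \ref{negativecurve}, and let $\beta:Y\to W$ be its
contraction. If $W$ satisfies \eqref{star}, then so does $Y$.
\end{proposition}

\begin{proof}
Since $\beta_*\Delta_Y=\Delta_W$, we have $L_Y=\beta^*L_W+cC$ for some $c\in\QQ$.
Intersecting with $C$ gives $c=-L_Y\cdot C$, so $0<c\leqslant1$. Given an
exceptional divisor $E>0$, write $E=\beta^*F+mC$ with $F=\beta_*E\geqslant0$ and
$m\in\ZZ$. Then
\begin{equation}\label{blowup}
  (L_Y+E)\cdot E=(L_W+F)\cdot F-m(m+c).
\end{equation}
As $m$ is an integer and $0<c\leqslant1$, we have $m(m+c)\geqslant0$. If
$F\neq0$, then $(L_W+F)\cdot F<0$ by hypothesis. If $F=0$, then $m>0$ and so
$m(m+c)>0$. In both cases \eqref{blowup} is negative.
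\end{proof}

\section{Log terminal implies numerically rational}\label{section-main}

Let $E_1,\dots,E_s$ be the exceptional curves of a resolution $\sigma:Y\to Z$. By
negative definiteness there is a unique $\QQ$-divisor $M_Y=\sum a_iE_i$ such that
\[
  M_Y\cdot E_j=L_Y\cdot E_j\qquad(j=1,\dots,s).
\]
Its coefficients are those in the usual formula $L_Y=\sigma^*K_A+\sum a_iE_i$.
The order $A$ is \emph{log terminal} if the infimum of the numbers $e_{E_i}a_i$,
taken over all $Y$ and $i$, is greater than $-1$ (\cite{CI}; see also \cite{CHI},
Section 2.3). In that case $a_i>-1/e_{E_i}\geqslant-1$ on every $Y$.

\begin{theorem}\label{main}
Let $A$ be an order on $Z$, and let $Y\to Z$ be a resolution of $Z$ on which
$a_i>-1$ for all $i$. Then $\chi(B\otimes\OO_E)>0$ for every blowup $B$ of $A$ on
$Y$ and every exceptional divisor $E>0$. In particular, every log terminal order
is numerically rational.
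\end{theorem}

The heart of the proof is the nef case.

\begin{proposition}\label{nef}
If $L_Y$ is $\sigma$-nef and $a_i>-1$ for all $i$, then $Y$ satisfies
\eqref{star}.
\end{proposition}

\begin{proof}
Let $E>0$ be exceptional, and write $M_Y+E=P-N$, where $P$ and $N$ are effective
exceptional $\QQ$-divisors with no common component. A component $E_i$ of $E$ has
coefficient at least $a_i+1>0$ in $M_Y+E$. Hence $P\neq0$, and $N$ has no
component in common with $E$. Thus $N\cdot E\geqslant0$ and $N\cdot P\geqslant0$,
while $M_Y\cdot P=L_Y\cdot P\geqslant0$ by nefness. It follows that
\[
  (L_Y+E)\cdot E=(P-N)\cdot E\leqslant P\cdot E
  =P\cdot(P-N-M_Y)\leqslant P^2<0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{chi} it suffices to prove \eqref{star}, and we use induction on the
number of exceptional curves. If $L_Y$ is $\sigma$-nef, apply Proposition
\ref{nef}. Otherwise some exceptional curve $C$ has $L_Y\cdot C<0$, and by Lemma
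\ref{negativecurve} it can be blown down by a morphism $\beta:Y\to W$ of
resolutions of $Z$. The projection formula gives $M_W=\beta_*M_Y$, so the
coefficients of $M_W$ are again greater than $-1$. By induction $W$ satisfies
\eqref{star}, and by Proposition \ref{contraction} so does $Y$. \qed

\section{Adjunction formula for orders}\label{section-adjunction}

It remains to justify \eqref{chi}. For terminal orders, the following is the
formula of Artin and de Jong which appears as Theorem 4.1 of \cite{Chan}.

\begin{theorem}\label{adjunction}
Let $B$ be a normal order of rank $n^2$ on a regular surface $Y$, and let $E>0$
be a divisor whose support is projective over $k$. Then
\[
  \chi(B\otimes\OO_E)=-\frac{n^2}{2}\,(K_B+E)\cdot E .
\]
\end{theorem}

\begin{proof}
Being reflexive on a regular surface, $B$ is locally free. The reduced trace
pairing $(x,y)\mapsto\operatorname{tr}(xy)$ defines a map $B\to B^\vee$. Its
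determinant $\delta$, the discriminant, is a section of $(\det B)^{\otimes-2}$.

The order of vanishing of $\delta$ along a prime divisor $D$ can be computed over
the ring $R$ of (O1). Let $t$ be a uniformiser of $R$. Then $B_D\otimes R$ has a
basis $\{b_{ij}\}$ consisting of the matrix units, with those below the diagonal
blocks multiplied by $t$. The element $b_{ij}$ pairs to zero with every basis
element other than $b_{ji}$. Moreover $\operatorname{tr}(b_{ij}b_{ji})$ is $1$ for
the $n^2/e_D$ positions $(i,j)$ in the diagonal blocks, and is $t$ for all other
positions. So $\delta$ vanishes to order $n^2(1-1/e_D)$ along $D$. This shows that
$\operatorname{div}\delta=n^2\Delta_B$, whence
\[
  c_1(B)\cdot E=-\frac{n^2}{2}\,\Delta_B\cdot E .
\]
The Riemann--Roch theorem for a vector bundle on the curve $E$, together with the
classical formula $\chi(\OO_E)=-\frac12(K_Y+E)\cdot E$, now gives
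\[
  \chi(B\otimes\OO_E)=n^2\chi(\OO_E)+c_1(B)\cdot E
  =-\frac{n^2}{2}\,(K_Y+\Delta_B+E)\cdot E. \qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} says slightly more than numerical rationality: the blowup $B$
need not be terminal, and we ask only that $a_i>-1$ rather than
$e_{E_i}a_i>-1$. The value $-1$ cannot be allowed. Indeed, if $A=\OO_Z$ and $Y$ is
the minimal resolution of a simple elliptic singularity, with exceptional curve
$E$, then $M_Y=-E$ and $\chi(\OO_E)=0$.

The proof of Proposition \ref{nef} works with any $\QQ$-divisor in place of
$\Delta_Y$. Without nefness, however, it matters that $\Delta_Y$ comes from an
order. Blow up a smooth point, and then four points of the exceptional curve. Let
$E$ be the strict transform of that curve and $C_1,\dots,C_4$ the new curves. For
$\Delta=\frac12\sum C_j$ all the $a_i$ are positive, yet
$(K_Y+\Delta+E)\cdot E=0$. Such boundaries are ruled out by Lemma
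\ref{negativecurve}, since $(K_Y+\Delta)\cdot C_j=-3/2$.

\end{document}
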